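\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\rank}{rank}

\title[Analytic lattice cohomology via real cycles]
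{The analytic lattice cohomology of isolated singularities via real cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tX$ be a good resolution of an isolated singularity of dimension $n\geq 2$, whose
exceptional divisor satisfies $h^{n-1}(\cO_E)=0$. \'Agoston and N\'emethi proved that the
associated analytic lattice cohomology does not depend on $\tX$, and that it has Euler
characteristic $h^{n-1}(\cO_{\tX})$. We give a short proof of both facts.

We evaluate the weight function on real cycles. Any two resolutions are then compared by one
explicit map, and all the homotopies are straight lines. The same argument proves the
Analytic Reduction Theorem and the Independence Theorem of N\'emethi and Schefler.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Many invariants of a singular germ are read from a resolution, and one has to
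check that the choice of the resolution is irrelevant. For a lattice cohomology this is the
central point of the construction, since even the rank of the lattice varies with the
resolution. One is led to ask:

\smallskip
{\em can one write down a map between the lattices of two arbitrary resolutions which
identifies their lattice cohomologies?}
\smallskip

\noindent We do this for the analytic lattice cohomology.

\begin{para}
The topological lattice cohomology of a normal surface singularity was introduced by
N\'emethi \cite{Nlattice}. Its analytic counterpart is due to \'Agoston and N\'emethi, who
treated surfaces in \cite{AN1} and isolated singularities $(X,o)$ of any dimension $n\geq2$ in
\cite{AN}. Take a good resolution $\tX\to X$ with exceptional divisor $E$. An effective cycle
$l$ supported on $E$ receives the weight
$$w_0(l)=\dim \frac{H^0(\cO_{\tX})}{H^0(\cO_{\tX}(-l))}-h^{n-1}(\cO_l).$$
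The lattice cubes all of whose vertices have weight $\leq k$ form a space $S_k$, and
$\bH^*_{an}=\oplus_kH^*(S_k,\Z)$. The main result of \cite{AN} says that if
$h^{n-1}(\cO_E)=0$, then

(a) $\bH^*_{an}$, the graded root, and the homotopy type of the tower $\{S_k\}_k$ depend only
on $(X,o)$;

(b) $\bH^*_{an}$ has Euler characteristic $h^{n-1}(\cO_{\tX})$.

\noindent These are Theorems \ref{th:main} and \ref{th:maineu} below.
\end{para}

\begin{para}
We know of two earlier proofs of (a). The original one \cite[\S4.3]{AN} reduces to a single
blow up by the Weak Factorization Theorem. A case analysis, based on matroid rank inequalities,
shows that the projection forgetting the new coordinate has contractible fibers, and a \v{C}ech
or quasifibration argument concludes.

The closest work is that of N\'emethi and Schefler \cite{NS}. Their Independence Theorem concerns
two finite collections of valuations on a module which cut out the same submodule. They pass
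from each collection to the union of the two by adding one valuation at a time. At each step
they apply Quillen's Theorem A or the quasifibrations of Dold and Thom, see \cite[\S1.4]{NS}.
\end{para}

\begin{para}
Our proof has no induction, no intermediate resolution or lattice, and no fiber theorem.
For a {\em real} cycle $x$, let $F(x)$ be the space of functions vanishing to order at least $x$,
and $G(x)$ the space of $n$--forms with poles at most $x$. There are three steps.

(i) $S_k$ is the set of those real $x$ for which
${\rm codim}\,F(x)+{\rm codim}\,G(x)-h^{n-1}(\cO_{\tX})\leq k$. So a map which enlarges both $F$
and $G$ respects every $S_k$.

(ii) Such a map exists between any two resolutions. Send a lattice point $l$ to the pole cycle of
$G(l)$ on the other resolution, and interpolate.

(iii) Such maps form a convex set. So going there and back is joined to the identity by a
straight line.

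Statement (b) follows from the formula behind (i) by cancelling an alternating sum.
\end{para}

\begin{para}
Several ingredients come from earlier work. Multiplying a function by a form and inspecting the
poles of the product is the basic device of \cite{AN1,AN}. The formula for the weight of a cube
in Lemma \ref{lem:cube} is not claimed as new either: it is the mechanism behind the Euler
characteristic theorem \cite[Theorem 5.2.1]{AN1}. The language of valuations on a module, and the
insight that only the submodule $G(0)$ matters, are from \cite{NS}. Step (iii) is the elementary
convex case of the classical carrier argument, cf.\ \cite[\S10]{Bj}. Our contribution is to read
the weight on real cycles and to compare the two lattices directly, as in (ii) and (iii).

No result of \cite{AN1,AN,NS} is used in the proofs. Besides textbook complex analysis we quote
only the classical duality and vanishing statements of Theorem \ref{th:classical}. They translate
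$h^{n-1}$ into differential forms, and \cite{AN} relies on them for the same purpose.
\end{para}

\subsection{The structure of the paper}
Section \ref{s:prel} recalls the definitions. Section \ref{s:comb} carries out steps (i)--(iii)
and computes the Euler characteristic, using only formal properties of orders of vanishing.
Section \ref{s:an} applies this to resolutions and proves (a) and (b). Section \ref{s:compl}
contains two further consequences and two examples; it is not needed for (a) and (b).

\section{Preliminaries on lattice cohomology}\label{s:prel}

\subsection{The tower of spaces of a weight function}

\begin{para}{\bf Cubes.}
Let $\{E_v\}_{v\in\cV}$ be the standard basis of $\Z^s\subset\R^s$. Put $E_I=\sum_{v\in I}E_v$ for
$I\subset\cV$, and $E=E_\cV$. Inequalities between vectors, and the roundings $\fl{x}$ and
$\ce{x}$, are taken coordinatewise. A {\em cube} of dimension $|I|$ is a set
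$[a,b]=\{x:a\leq x\leq b\}$ with $a\in\Z^s$ and $b=a+E_I$. The cube $\square_x=[\fl{x},\ce{x}]$
contains $x$, and it is a face of every cube containing $x$.

A {\em rectangle} is a product of closed intervals with integral or infinite end points.
The main example is $R(0,c)=\{x\in\R^s:0\leq x\leq c\}$, where $c\in(\Z_{\geq0}\cup\{\infty\})^s$.
An {\em increasing path} from $0$ to $c\in\Z^s$ is a union of points $x_0=0,x_1,\ldots,x_t=c$ and
edges $[x_i,x_{i+1}]$, where each $x_{i+1}-x_i$ is a basis vector.
\end{para}

\begin{para}{\bf Weights} \cite{Nlattice}.
Let $T$ be a non-empty union of cubes, and let $w_0:T\cap\Z^s\to\Z$ be bounded below, with minimum
$m$. The weight $w(\square)$ of a cube is the maximum of $w_0$ over its vertices. The union of the
cubes of $T$ of weight $\leq k$ is denoted by $S_k$. Thus
\begin{equation}\label{eq:Sk}
S_k=\{x\in T\,:\,w(\square_x)\leq k\}.
\end{equation}
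The {\em lattice cohomology} is $\bH^q(T,w)=\oplus_{k\geq m}H^q(S_k,\Z)$. It is a graded
$\Z[U]$--module: the $k$-th summand has degree $2k$, and $U$ acts by restriction from $S_{k+1}$ to
$S_k$. Reduced cohomology gives $\bH^q_{red}(T,w)$ in the same way. The {\em graded root}
$\RR(T,w)$ has a vertex of degree $k$ for each connected component of $S_k$, joined by an edge to
the component of $S_{k+1}$ containing it.
\end{para}

\begin{para}{\bf Filtered homotopy equivalences.}\label{par:filt}
A continuous map $(T,w)\to(T',w')$ is {\em filtered} if it sends $S_k$ into $S'_k$ for all $k$.
It is a {\em filtered homotopy equivalence} if there is a filtered map in the opposite direction
such that both composites are homotopic to the identity through filtered maps. It then restricts
to homotopy equivalences $S_k\to S'_k$ which commute with the inclusions. Hence it preserves $m$,
and it induces isomorphisms of the graded $\Z[U]$--modules $\bH^*$, $\bH^*_{red}$ and of the graded
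roots.
\end{para}

\subsection{The Euler characteristic}
If $\bH^*_{red}(T,w)$ has finite rank, one sets
$$eu(\bH^*(T,w))=-m+\sum_q(-1)^q\rank\bH^q_{red}(T,w).$$

\begin{lemma}[cf.\ \cite{NJEMS}]\label{lem:eu}
If $T$ is compact and contractible, then
$$eu(\bH^*(T,w))=-\sum_{\square\subset T}(-1)^{\dim\square}\,w(\square).$$
\end{lemma}
\begin{proof}
Take $K>\max w_0$, so that $S_k=T$ for $k\geq K$. Counting cells, we get
$$eu=-m+\sum_{k=m}^{K-1}(\chi(S_k)-1)=-K+\sum_{\square\subset T}(-1)^{\dim\square}(K-w(\square)).$$
The terms containing $K$ cancel because $\chi(T)=1$.
\end{proof}

\section{The lattice cohomology of a system of orders}\label{s:comb}

\subsection{The weight of a real cycle}\label{ss:real}
Fix a commutative algebra $A$ over a field, and an $A$--module $M$. In Section \ref{s:an} they
will consist of functions and of $n$--forms respectively.

\begin{definition}\label{def:system}
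A {\em system of orders} is a finite family of pairs of functions
$$\ord_v:A\to\Z_{\geq0}\cup\{\infty\},\qquad \ord_v:M\to\Z\cup\{\infty\}\qquad(v\in\cV)$$
such that $\ord_v(f\omega)=\ord_vf+\ord_v\omega$ for $f\in A$, $\omega\in M$, and such that
\begin{align*}
F(x)&=\{f\in A\,:\,\ord_vf\geq x_v\ \mbox{for all }v\},\\
G(x)&=\{\omega\in M\,:\,\ord_v\omega\geq -x_v\ \mbox{for all }v\}
\end{align*}
are linear subspaces of finite codimension for every $x\in\R^s$, where $s=|\cV|$.
\end{definition}

Clearly $F$ is decreasing, $G$ is increasing, $F(0)=A$, and
\begin{equation}\label{eq:basic}
F(x)=F(\ce{x}),\qquad G(x)=G(\fl{x}),\qquad F(x)\cdot G(y)\subset G(y-x).
\end{equation}
For $x\in\R^s$ put $\hh(x)=\dim A/F(x)$ and $\hh^\circ(x)=\dim M/G(x)$. Set $p=\hh^\circ(0)$ and
$$W(x)=\hh(x)+\hh^\circ(x)-p.$$
The weight function $w_0$ of the system is the restriction of $W$ to $\Z^s$.

The {\em pole cycle} $\pol(V)$ of a subspace $V\subset M$ is the smallest $l\geq0$ with
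$V\subset G(l)$. Explicitly,
$$\pol(V)_v=\max\big(\{0\}\cup\{-\ord_v\omega\,:\,\omega\in V\}\big).$$
It is finite: $M$ is spanned by $G(0)$ and finitely many further elements, so $M=G(l)$ for
large $l$. We write $Z=\pol(M)$.

We will assume that every element with at most simple poles has no pole at all:
\begin{equation}\label{eq:star}
G(E)=G(0).\tag{$*$}
\end{equation}

\begin{lemma}\label{lem:cube}
Assume \eqref{eq:star}. Then every cube satisfies $w([a,b])=\hh(b)+\hh^\circ(a)-p$. Consequently,
for any union of cubes $T$,
$$S_k=\{x\in T\,:\,W(x)\leq k\}.$$
\end{lemma}
\begin{proof}
By monotonicity no vertex has weight greater than $\hh(b)+\hh^\circ(a)-p$. So it suffices to find
a vertex $l$ with $F(l)=F(b)$ and $G(l)=G(a)$. Write $b=a+E_I$ and take $l=a+E_J$, where
$$J=\{v\in I\,:\,\mbox{there is $f_v\in F(a)$ with $\ord_vf_v=a_v$}\}.$$
For $v\in I\setminus J$, every element of $F(a)$ has $\ord_v\geq a_v+1$. Hence $F(l)=F(b)$.
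Next let $\omega\in G(l)$ and $v\in J$. Then $f_v\omega\in G(l-a)\subset G(E)=G(0)$, so
$\ord_v\omega\geq-a_v$. Hence $G(l)=G(a)$.

By \eqref{eq:basic} the formula gives $w(\square_x)=W(x)$, and the last claim follows from
\eqref{eq:Sk}.
\end{proof}

\subsection{Comparison of two systems}
Consider a second system of orders $\{\ord'_u\}_{u\in\cV'}$ on the same pair $(A,M)$, and mark its
objects with a prime. In this subsection we assume that
$$G(0)=G'(0).$$
In particular $p=p'$. Fix rectangles $R\supset R(0,Z)$ and $R'\supset R(0,Z')$.

\begin{definition}
A continuous map $\Phi:R\to R'$ is {\em admissible} if
$$F(x)\subset F'(\Phi(x))\quad\mbox{and}\quad G(x)\subset G'(\Phi(x))\qquad\mbox{for all }x\in R.$$
\end{definition}

\begin{lemma}\label{lem:map}
An admissible map $R\to R'$ exists.
\end{lemma}
\begin{proof}
For $l\in\Z^s$ set
$$\beta(l)=\pol'(G(l))\in R(0,Z').$$
Then $\beta$ is increasing and $G(l)\subset G'(\beta(l))$. If $f\in F(l)$ and $\omega\in G(l)$,
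then $f\omega\in G(0)=G'(0)$, so $\ord'_uf\geq-\ord'_u\omega$ for all $u$. Since also
$\ord'_uf\geq0$, we obtain $F(l)\subset F'(\beta(l))$.

Now interpolate $\beta$ multilinearly on each cube:
$$\Phi(x)=\sum_{l\in\Z^s}\Big(\prod_{v}\max\{0,\,1-|x_v-l_v|\}\Big)\,\beta(l).$$
This map is continuous, and $\Phi(x)$ is a convex combination of the values of $\beta$ at the
vertices of $\square_x$. Thus $\Phi(x)\in R'$ and $\beta(\fl{x})\leq\Phi(x)\leq\beta(\ce{x})$.
Therefore
\begin{gather*}
F(x)=F(\ce{x})\subset F'(\beta(\ce{x}))\subset F'(\Phi(x)),\\
G(x)=G(\fl{x})\subset G'(\beta(\fl{x}))\subset G'(\Phi(x)).\qedhere
\end{gather*}
\end{proof}

\begin{theorem}\label{th:comp}
Let two systems of orders on $(A,M)$ satisfy \eqref{eq:star} and $G(0)=G'(0)$. Then $(R,w)$ and
$(R',w')$ are filtered homotopy equivalent for all rectangles $R\supset R(0,Z)$ and
$R'\supset R(0,Z')$. More precisely, every admissible map is such an equivalence, and any two
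admissible maps are homotopic through filtered maps.
\end{theorem}
\begin{proof}
Larger subspaces have smaller codimension, so an admissible map $\Phi$ satisfies
$W'(\Phi(x))\leq W(x)$. By Lemma \ref{lem:cube} it is filtered.

For a fixed $x$, admissibility asks that the point $y=\Phi(x)$ of $R'$ satisfy
$$-\ord'_u\omega\ \leq\ y_u\ \leq\ \ord'_uf\qquad
\mbox{for all }u\in\cV',\ \omega\in G(x),\ f\in F(x).$$
This condition on $y$ is convex. Hence any two admissible maps $\Phi_0,\Phi_1$ are joined by the
homotopy $(1-t)\Phi_0+t\Phi_1$, which consists of admissible, hence filtered, maps.

By Lemma \ref{lem:map} there are admissible maps $\Phi:R\to R'$ and $\Psi:R'\to R$. For any such
pair, $\Psi\circ\Phi$ and ${\rm id}_R$ are both admissible maps from the first system to itself.
So they are homotopic through filtered maps. The same holds for $\Phi\circ\Psi$ and
${\rm id}_{R'}$.
\end{proof}

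\subsection{The Euler characteristic of a system}

\begin{theorem}\label{th:eu}
Assume \eqref{eq:star}, and let $c\geq Z$ be a lattice point. If $T$ is either $R(0,c)$ or an
increasing path from $0$ to $c$, then $eu(\bH^*(T,w))=p$.
\end{theorem}
\begin{proof}
Lemmas \ref{lem:eu} and \ref{lem:cube}, together with $\chi(T)=1$, give
$$eu=p-\sum_{[a,b]\subset T}(-1)^{\dim[a,b]}\,\hh(b)
-\sum_{[a,b]\subset T}(-1)^{\dim[a,b]}\,\hh^\circ(a).$$
In both cases the cubes of $T$ with a given top vertex $b$ are the $[b-E_I,b]$ with
$I\subset\{v:b-E_v\in T\}$. This set is non-empty if $b\neq0$, and then the signs cancel. So the
first sum equals $\hh(0)=0$. Grouping by the bottom vertex, we see in the same way that the second
sum equals $\hh^\circ(c)$, which vanishes since $c\geq Z$.
\end{proof}

\section{Analytic lattice cohomology of isolated singularities}\label{s:an}

\subsection{Functions and forms on a resolution}
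Let $(X,o)\subset(\C^N,0)$ be an irreducible germ of dimension $n\geq2$ with an isolated
singularity. Let $X$ be a small contractible Stein representative, and put $X^*=X\setminus\{o\}$.
Let $\phi:\tX\to X$ be a good resolution. Thus $\phi$ is proper, it is an isomorphism over $X^*$,
and $E=\phi^{-1}(o)=\cup_{v\in\cV}E_v$ is a normal crossing divisor in the connected manifold
$\tX$. We identify $\tX\setminus E$ with $X^*$, and the divisors supported on $E$ with $\Z^s$. Set
$$A=H^0(\tX,\cO_{\tX}),\qquad M=H^0(X^*,\Omega^n_{X^*}).$$

\begin{theorem}[classical]\label{th:classical}\

{\rm (a)} {\rm (Laufer \cite{Laufer}, Yau \cite{Yau})} \
$\dim M/H^0(\tX,\Omega^n_{\tX})=h^{n-1}(\cO_{\tX})<\infty$.

{\rm (b)} {\rm (Grauert--Riemenschneider \cite{GR})} \ $H^1(\tX,\Omega^n_{\tX})=0$.

{\rm (c)} {\rm (Serre duality, see \cite{RR})} \
$H^0(l,\Omega^n_{\tX}(l)|_l)\simeq H^{n-1}(\cO_l)^*$ for every non-zero effective divisor $l$
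supported on $E$.
\end{theorem}

(Normality plays no role here, since normalizing $X$ changes neither $\tX$ nor $X^*$.)
Parts (b) and (c), applied to $0\to\Omega^n_{\tX}\to\Omega^n_{\tX}(l)\to\Omega^n_{\tX}(l)|_l\to0$,
give
\begin{equation}\label{eq:dual}
h^{n-1}(\cO_l)=\dim H^0(\tX,\Omega^n_{\tX}(l))/H^0(\tX,\Omega^n_{\tX})\qquad(l\geq0).
\end{equation}

The next lemma is also well known. We include the usual argument by square integrability
(cf.\ \cite{Laufer}), to make clear that it needs no comparison of resolutions.

\begin{lemma}\label{lem:intr}
The algebra $A$ of functions on $X^*$, and the subspaces $H^0(\tX,\Omega^n_{\tX})$ and
$H^0(\tX,\Omega^n_{\tX}(E))$ of $M$, do not depend on $\phi$.
\end{lemma}
\begin{proof}
By Riemann's extension theorem, $A$ consists of the holomorphic functions on $X^*$ which are bounded
near $o$. Let $\rho$ be the distance from $o$ in $\C^N$. We claim that the two subspaces consist of
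those $\omega\in M$ for which $\rho^\epsilon|\omega\wedge\overline{\omega}|$ is integrable near
$o$ for $\epsilon=0$, respectively for all $\epsilon>0$. These conditions do not involve $\phi$.

Since $\phi$ is proper, the claim can be checked in small polydiscs centered at points of $E$.
There $E=\{t=0\}$ with $t=z_1\cdots z_r$, and $\omega=g\,dz_1\wedge\cdots\wedge dz_n$ with a
Laurent series $g=\sum g_\alpha z^\alpha$. The components of $\phi$ have common zero set $E$. By
the Nullstellensatz, $C^{-1}|t|^d\leq\rho\circ\phi\leq C|t|$ for some $C,d>0$, so we may replace
$\rho$ by $|t|$.

If $g$, respectively $tg$, is holomorphic, then $|t|^\epsilon|g|^2$ is locally integrable for
$\epsilon=0$, respectively for all $\epsilon>0$. Conversely, in polar coordinates
$\int|t|^\epsilon|g|^2=\sum_\alpha|g_\alpha|^2\int|t|^\epsilon|z^\alpha|^2$. If this is finite, then
$2\alpha_i+\epsilon>-2$ whenever $g_\alpha\neq0$ and $i\leq r$. For $\epsilon=0$ this means
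$\alpha_i\geq0$. If it holds for all $\epsilon>0$, then $\alpha_i\geq-1$.
\end{proof}

\subsection{The system of orders associated with $\phi$}\label{ss:phi}
Every $\omega\in M$ is meromorphic on $\tX$. Indeed, take a non-constant $f\in A$. By Theorem
\ref{th:classical}(a), $P(f)\,\omega$ is holomorphic on $\tX$ for some non-zero polynomial $P$.
So we can let $\ord_v$ be the order of vanishing along $E_v$, both on $A$ and on $M$. For
$l\in\Z^s$ we get
$$F(l)=A\cap H^0(\tX,\cO_{\tX}(-l)),\qquad G(l)=H^0(\tX,\Omega^n_{\tX}(l)).$$
For $l\geq0$ the quotients $A/F(l)$ and $G(0)/G(-l)$ embed into spaces of sections of coherent
sheaves on the compact space $l$, so they are finite dimensional. So is $M/G(0)$. Hence
$\{\ord_v\}_v$ is a system of orders.

By Theorem \ref{th:classical}(a) and \eqref{eq:dual}, the objects of \ref{ss:real} have the
following meaning.

\smallskip
(1) $p=h^{n-1}(\cO_{\tX})$.

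(2) $w_0(l)=\hh(l)-h^{n-1}(\cO_l)$ for $l\geq0$. This is the weight function of \cite[\S4.2]{AN}.

(3) $Z$ is the smallest effective cycle with $h^{n-1}(\cO_Z)=h^{n-1}(\cO_{\tX})$. This is the
cohomology cycle $Z_{coh}$.

(4) Condition \eqref{eq:star} is equivalent to $h^{n-1}(\cO_E)=0$.
\smallskip

Following \cite{AN}, choose $c$ with $Z_{coh}\leq c\leq\infty$. The {\em analytic lattice
cohomology} and the {\em analytic graded root} are
$$\bH^*_{an}=\bH^*(R(0,c),w),\qquad \RR_{an}=\RR(R(0,c),w).$$
Shrinking $X$ does not change the weights in (2). This is clear for $h^{n-1}(\cO_l)$, and by
Cartan's Theorem B, $\hh(l)$ is the dimension of the stalk at $o$ of
$\phi_*\cO_{\tX}/\phi_*\cO_{\tX}(-l)$. So two resolutions of the germ may always be taken over the
same representative.

\subsection{Independence of the resolution}

\begin{theorem}\label{th:main}
Suppose that $h^{n-1}(\cO_E)=0$ for a good resolution $\phi$ of $(X,o)$. Let $\phi'$ be any good
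resolution, and let $Z_{coh}\leq c\leq\infty$ and $Z'_{coh}\leq c'\leq\infty$. Then $(R(0,c),w)$
and $(R(0,c'),w')$ are filtered homotopy equivalent.

In particular the graded $\Z[U]$--modules $\bH^*_{an}$ and $\bH^*_{an,red}$, the graded root
$\RR_{an}$, and the homotopy type of the tower $\{S_k\}_k$ depend only on $(X,o)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:intr}, the two systems of orders live on the same pair $(A,M)$, and they satisfy
$G(0)=G'(0)$ and $G(E)=G'(E')$. The first one satisfies \eqref{eq:star} by \ref{ss:phi}(4), hence
so does the second. Now apply Theorem \ref{th:comp} and \ref{par:filt}.
\end{proof}

\begin{remark}
The resulting isomorphisms are canonical. By Theorem \ref{th:comp} they do not depend on the
admissible map. They are also compatible with composition, since a composite of admissible maps is
admissible.
\end{remark}

\subsection{The Euler characteristic of $\bH^*_{an}$}

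\begin{theorem}\label{th:maineu}
Suppose that $h^{n-1}(\cO_E)=0$. Then $S_k$ is contractible for $k\gg0$, the group
$\bH^*_{an,red}$ is finitely generated, and
$$eu(\bH^*_{an})=h^{n-1}(\cO_{\tX}).$$
Likewise, $eu(\bH^*(\gamma,w))=h^{n-1}(\cO_{\tX})$ for every increasing path $\gamma$ from $0$ to a
lattice point $c\geq Z_{coh}$.
\end{theorem}
\begin{proof}
By Theorem \ref{th:main} we may take $c$ finite. Then each $S_k$ is a finite complex, and
$S_k=R(0,c)$ for $k\gg0$. This gives the first two claims. The others follow from Theorem
\ref{th:eu} and \ref{ss:phi}(1).
\end{proof}

\section{Further consequences and examples}\label{s:compl}

\subsection{The Analytic Reduction Theorem}
In \cite[\S4.7]{AN} a subset $\overline{\cV}\subset\cV$ is called a {\em $B_{an}$--set} if every
$\omega\in M$ with $\ord_v\omega\geq-1$ for all $v\in\overline{\cV}$ is holomorphic on $\tX$.
Write a lattice point $c\geq Z_{coh}$ as $\overline{c}+c^*$, with summands supported on
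$\overline{\cV}$ and on its complement. For cycles $\overline{l}$ supported on $\overline{\cV}$ put
$$\overline{w}_0(\overline{l})=\hh(\overline{l})+\hh^\circ(\overline{l}+c^*)-p.$$

\begin{corollary}[{\cite[\S4.7]{AN}}]
If $\overline{\cV}$ is a $B_{an}$--set, then $(R(0,c),w)$ and $(R(0,\overline{c}),\overline{w})$
are filtered homotopy equivalent.
\end{corollary}
\begin{proof}
Mark the objects of the subsystem $\{\ord_v\}_{v\in\overline{\cV}}$ with a bar. Since $c\geq Z$, we
have $\overline{c}\geq\overline{Z}$, $\overline{F}(\overline{l})=F(\overline{l})$ and
$\overline{G}(\overline{l})=G(\overline{l}+c^*)$. So its weight function is $\overline{w}_0$.
The hypothesis says that $\overline{G}(E_{\overline{\cV}})=G(0)$. Both $\overline{G}(0)$ and $G(E)$
lie between these two spaces, hence they equal $G(0)$ as well. Theorem \ref{th:comp} applies.
\end{proof}

\subsection{The Independence Theorem}
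In \cite[\S1.4]{NS} one considers a finitely generated module $M$ over a Noetherian algebra, and a
finite collection of discrete valuations $\mathfrak{v}_v$ with extensions $\mathfrak{v}^M_v$ to
$M$, whose filtrations have finite codimension. The weight function used there is that of the
system of orders $(2\mathfrak{v}_v,2\mathfrak{v}_v^M)$, taken on all of $\Z^s$. The collection is
said to {\em realize} the submodule $G(0)$.

\begin{corollary}[{\cite[Theorem 1.4.2]{NS}}]
If two such collections realize the same submodule, then $(\R^s,w)$ and $(\R^{s'},w')$ are
filtered homotopy equivalent.
\end{corollary}
\begin{proof}
All finite orders are even, so both systems satisfy \eqref{eq:star}. Apply Theorem \ref{th:comp}
with $R=\R^s$ and $R'=\R^{s'}$.
\end{proof}

\subsection{Germs with $h^{n-1}(\cO_{\tX})=1$}

\begin{example}\label{ex:one}
Let $p=1$ in \ref{ss:phi}, and work in $R=R(0,Z)$. The annihilator of $M/G(0)$ has codimension one
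in $A$, and it is contained in $F(Z)$. On the other hand $1\notin F(x)$ for
$x\in R\setminus\{0\}$. So $\hh=1$ on $R\setminus\{0\}$. By the minimality of $Z$, we also have
$\hh^\circ=1$ on $R\setminus\{Z\}$. Hence $W$ vanishes at the corners $0$ and $Z$, and equals $1$
elsewhere.

If $h^{n-1}(\cO_E)=0$, as for $z_0^2+z_1^3+z_2^7=0$, we get $S_0=\{0,Z\}$ and $S_k=R$ for $k\geq1$,
on every good resolution. The map of Lemma \ref{lem:map} sends $R$ onto the segment from $0$ to
$Z'$, with $0\mapsto0$ and $Z\mapsto Z'$.
\end{example}

\begin{example}
The hypothesis $h^{n-1}(\cO_E)=0$ enters the proofs only through Lemma \ref{lem:cube}, and it is
needed there. Take the cone over a smooth plane cubic, resolved by one blow up. Then $p=1$, $Z=E$
and $R=[0,1]$. By the computation of Example \ref{ex:one} both end points have weight $0$, hence
so has the edge, whereas $W=1$ in its interior. Accordingly $eu(\bH^*(R,w))=0\neq p$.
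\end{example}

\begin{thebibliography}{99}

\bibitem{AN1} \'Agoston, T. and N\'emethi, A.: Analytic lattice cohomology of surface
singularities, arXiv:2108.12294.

\bibitem{AN} \'Agoston, T. and N\'emethi, A.: The analytic lattice cohomology of isolated
singularities, arXiv:2109.11266.

\bibitem{Bj} Bj\"orner, A.: Topological methods, in: {\it Handbook of Combinatorics}, Elsevier,
1995, 1819--1872.

\bibitem{GR} Grauert, H. and Riemenschneider, O.: Verschwindungss\"atze f\"ur analytische
Kohomologiegruppen auf komplexen R\"aumen, {\it Invent. Math.} {\bf 11} (1970), 263--292.

\bibitem{Laufer} Laufer, H.B.: On rational singularities, {\it Amer. J. Math.} {\bf 94} (1972),
597--608.

\bibitem{Nlattice} N\'emethi, A.: Lattice cohomology of normal surface singularities,
{\it Publ. Res. Inst. Math. Sci.} {\bf 44} (2008), 507--543.

\bibitem{NJEMS} N\'emethi, A.: The Seiberg--Witten invariants of negative definite plumbed
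3--manifolds, {\it J. Eur. Math. Soc.} {\bf 13} (2011), 959--974.

\bibitem{NS} N\'emethi, A. and Schefler, G.: Lattice homology of integrally closed submodules and
Artin algebras, arXiv:2603.26189.

\bibitem{RR} Ramis, J.-P. and Ruget, G.: Complexe dualisant et th\'eor\`emes de dualit\'e en
g\'eom\'etrie analytique complexe, {\it Publ. Math. IH\'ES} {\bf 38} (1970), 77--91.

\bibitem{Yau} Yau, S.S.-T.: Two theorems on higher dimensional singularities,
{\it Math. Ann.} {\bf 231} (1977), 55--59.

\end{thebibliography}
\end{document}
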